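\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\lr}{\leftrightarrow}
\newcommand{\off}{\text{ off }}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

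\title{Percolation inequalities are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a quadratic inequality between the probabilities of connection events for $k$ sets of vertices holds for Bernoulli percolation on all finite graphs. Here $k$ is an absolute constant, and the result holds for bond percolation, for site percolation, and for bond percolation with $p=1/2$. Already for six sets, the feasible distributions cannot be described by finitely many polynomial inequalities. The proof uses decision trees to show that a percolation can approximately simulate ``$n$ disjoint stars'' only when the real number $n$ is close to an integer.
\end{abstract}

\section{Introduction}

All graphs and hypergraphs in this paper are finite. In \emph{Bernoulli bond percolation} the edges of a graph are open independently, each with its own probability. In \emph{site percolation} the same is true of the vertices, and in \emph{hyperedge percolation} of the hyperedges of a hypergraph, where an open hyperedge joins all of its vertices. A \emph{cluster} is a connected component of the open structure. Hyperedge percolation contains bond percolation and simulates site percolation exactly \cite[Theorem~2.1]{GZ}.

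\begin{definition}[Crossing law]
For vertex sets $A$ and $B$, write $A\lr B$ if some cluster meets both of them. Let $A_1,\dots,A_k$ be pairwise disjoint non-empty vertex sets, which in the site model are always open. Their \emph{crossing graph} is the random graph on $\{1,\dots,k\}$ in which $i$ and $j$ are adjacent when $A_i\lr A_j$. Its distribution $x=(x_\Gamma)$ is the \emph{crossing law}. An inequality $P(x)\ge0$ is \emph{valid} for a model if it holds for all graphs, all parameters and all choices of the sets.
\end{definition}

Valid inequalities are basic tools of percolation theory. The Harris inequality \cite{H} for connection events and its conditional versions by van den Berg, H\"aggstr\"om and Kahn \cite{BHK} give quadratic examples. Gladkov and Zimin \cite{GZ} found a new quadratic inequality and deduced from it that bond percolation cannot simulate site percolation. They also turned their decision tree argument into a linear program, which produces quadratic inequalities by computer \cite[Section~5]{GZ}. The decision tree method was developed further in \cite{G}.

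Still, it has been hard to tell which statements hold on all graphs. The bunkbed conjecture stood for about forty years before it was refuted on a graph with thousands of vertices \cite{GPZ}. Kozma and Nitzan \cite{KN} reduced the problem $\theta(p_c)=0$ to an inequality for finite graphs, which was proved only in 2026 (see \cite{Gou}). This raises the following question.

\begin{question}\label{q:main}
Is there a description of the feasible crossing laws, or a method that settles every proposed inequality?
\end{question}

For linear inequalities the answer is easy. Every graph on $\{1,\dots,k\}$ is the crossing graph of a deterministic configuration, so a linear form is nonnegative on all crossing laws exactly when its coefficients are nonnegative. Our main result is that the next case is already out of reach of any algorithm.

\begin{theorem}\label{thm:main}
There is an integer $k$ for which the following problem is undecidable: given a quadratic form $Q$ with integer coefficients in the crossing law of $k$ sets, determine whether $Q\ge0$ is valid for bond percolation. The same holds for site percolation, for hyperedge percolation, and for bond percolation with all parameters equal to $1/2$.
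\end{theorem}

\begin{theorem}\label{thm:semi}
In each of these models, neither the set of crossing laws of six sets nor its closure is semialgebraic.
\end{theorem}

It follows that every sound proof method with checkable certificates misses some valid quadratic inequality. It also follows that the size of the smallest counterexample to a false one has no computable bound (Corollary~\ref{cor:proofs}).

\begin{remark}
The sets $A_i$ may have any size, and the proof uses this. Theorem~\ref{thm:main} remains true for $k$ single vertices if one records which pairs are joined by a path avoiding the other $k-2$ (Corollary~\ref{cor:vertices}). We do not settle the case in which only the partition of $k$ vertices into clusters is recorded. See Section~\ref{sec:further}.
\end{remark}

Both theorems are deduced in Section~\ref{sec:hilbert} from Theorem~\ref{thm:rigid}, a new obstruction to approximate simulation. The crossing law of $n$ disjoint stars is given, to leading order, by formulas that make sense for real $n$. We prove that a percolation can match these formulas only if $n$ is nearly an integer, with an error bound that does not depend on the graph.

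The plan of finding a discrete extremal family and then applying Hilbert's tenth problem is that of Hatami and Norine \cite{HN} for graph homomorphism densities; see also \cite{BRW, CLMW}. There the discrete family comes from a classical theorem of Bollob\'as on triangle densities. Theorem~\ref{thm:rigid} plays this role for percolation. Its proof, in Sections~\ref{sec:block} and~\ref{sec:count}, uses the decision trees of \cite{GZ, G} to extract structure from approximate equality in the Harris inequality. For exact equality in correlation inequalities, see \cite{CP}.

\section{Preliminary remarks}\label{sec:prelim}

From now on $\mu$ is a hyperedge percolation. We use the Harris inequality $\Cov(F,F')\ge0$ for increasing functions. We also use the van den Berg--Kesten (vdBK) inequality \cite{BK}: the probability that increasing events occur on disjoint sets of hyperedges is at most the product of their probabilities.

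Let $K_A$ be the union of the clusters meeting $A$. An increasing event $E$ occurs \emph{off} a vertex set $K$ if it still occurs after all hyperedges meeting $K$ are closed. Thus $\mu(E\off K)$ is a decreasing function of $K$, bounded by $\mu(E)$.

It will be convenient to reveal a hyperedge gradually. We delete the hyperedges of probability $0$. We give each remaining hyperedge finitely many independent \emph{bits}, each equal to $1$ with probability at least $1/2$, so that the hyperedge is open when all its bits are $1$. A \emph{decision tree} reveals bits one at a time, choosing the next bit from the values seen so far. Let $\cF$ be the information it has revealed when it stops, and put $\mu_\cF=\mu(\,\cdot\mid\cF)$. We need two facts.

First, the unrevealed bits are still independent and have their original laws. So $\mu_\cF$ is again a hyperedge percolation, and replacing the unrevealed bits by those of an independent configuration preserves the law \cite[Lemma~4.2]{GZ}. In particular, if $\omega$ and $\omega'$ are independent with law $\mu$, then the configuration that agrees with $\omega$ on the hyperedges meeting $K_A(\omega)$, and with $\omega'$ elsewhere, has law $\mu$. We call this operation \emph{pasting $\omega$ into $\omega'$ at $A$}.

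Second, for increasing events $E$ and $E'$,
\begin{equation}\label{eq:cov}
\Cov(E,E'\mid\cF)\ge0
\qquad\text{and}\qquad
\E\,\Cov(E,E'\mid\cF)\le\Cov(E,E').
\end{equation}
The first inequality is that of Harris, and the second is \cite[Theorem~3.2]{G}. It holds because each revealed bit moves the conditional probabilities of $E$ and $E'$ in the same direction.

\section{Simulating \boldmath\texorpdfstring{$n$}{n} stars: the test}\label{sec:test}

Consider a family $\cS=\{A_1,B_1,A_2,B_2,A_3,B_3\}$ of six disjoint vertex sets, and put $U_i=\{A_i,B_i\}$. Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$. For $I\subseteq\cS$ with $|I|\ge2$, define the events
\[
\pw{I}=\{X\lr Y\text{ for all distinct }X,Y\in I\},
\qquad
[I]=\{\text{one cluster meets every member of }I\}.
\]
The crossing graph determines $\pw I$ but not $[I]$. Put
\[
E_i=\{A_i\lr B_i\},
\qquad
V_{ijl}=\big(\pw{U_i\cup U_j}\cap\pw{U_j\cup U_l}\big)\setminus\{A_i\lr A_l\}.
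\]
Let $N$ be the event that the connected pairs are exactly $U_1$, $U_2$ and $U_3$.

\begin{definition}[Defects]
Let $\varepsilon=\mu(E_1)$. If $\varepsilon>0$, let $c=\mu\pw{U_1\cup U_2}/\varepsilon^2$. The \emph{defects} of $\mu$ are the number $\varepsilon$ and the numbers
\begin{align}
&\varepsilon^{-|I|}\big(\mu\pw I\big)^2-c^{|I|-2} &&\text{for } |I|\ge2,\label{d:I}\\
&\varepsilon^{-4}\Cov(\pw I,\pw J) &&\text{for disjoint $I,J$ with } |I|,|J|\ge2,\label{d:cov}\\
&\varepsilon^{-4}\mu(V_{ijl})-c^2(1-c) &&\text{for all }(i,j,l),\label{d:V}\\
&\varepsilon^{-3}\mu(N)-(1-c)(1-2c).\label{d:N}
\end{align}
\end{definition}

All the defects are rational functions of the crossing law.

\begin{lemma}\label{lem:stars}
Take $n$ disjoint copies of the star $K_{1,6}$, and let each member of $\cS$ contain one leaf of each copy. Open every edge with probability $q$. As $q\to0$, we have $c\to1/n$, and all defects tend to $0$.
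\end{lemma}

\begin{proof}
The event $\pw I$ requires an open edge at every member of $I$. If there is exactly one at each, they must lie in the same star. So $\mu\pw I=nq^{|I|}+O(q^{|I|+1})$. This gives $\varepsilon\sim nq^2$ and $c\to1/n$, and settles \eqref{d:I}. For disjoint $I$ and $J$, the events $\pw I$ and $\pw J$ depend on disjoint sets of edges, so \eqref{d:cov} vanishes.

The event $V_{ijl}$ requires two open edges at each of $A_j$, $B_j$ and one at each of the other four sets. Counting the configurations with eight open edges gives $\mu(V_{ijl})=n(n-1)q^8+O(q^9)$. Similarly, $\mu(N)=n(n-1)(n-2)q^6+O(q^7)$. This settles \eqref{d:V} and \eqref{d:N}.
\end{proof}

The converse holds for every percolation, however large the underlying hypergraph is.

\begin{theorem}\label{thm:rigid}
There is a positive integer $C$ with the following property. Suppose that a hyperedge percolation has $\varepsilon,c>0$, and that all its defects are at most $\delta\le1/C$ in absolute value. Then there is a positive integer $n$ with
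\[
|1/c-n|\le C\,\delta^{1/80}c^{-6}.
\]
\end{theorem}

Until the end of Section~\ref{sec:count} we work under the hypotheses of this theorem, with $\delta$ small. All implied constants are absolute. Put
\[
p=\sqrt\varepsilon,\qquad \rho=p^{1/5},\qquad \eta=\delta^{1/10}\ge\rho .
\]
By \eqref{d:I} we have $\mu(E_i)=p^2(1+O(\delta))$. Then \eqref{d:cov} gives $c\le\mu(E_1\cap E_2)/\varepsilon^2\le2$. Using \eqref{d:I} again,
\begin{equation}\label{eq:order}
\mu[I]\le\mu\pw I=O(p^{|I|}).
\end{equation}

Call a cluster \emph{crossing} if it meets at least two members of $\cS$. Let $W$ be the number of pairs consisting of a crossing cluster and a member of $\cS$ that it meets. If $W\ge m$, then at most $m$ distinct clusters witness events $[I_1],[I_2],\dots$ with $\sum|I_r|\ge m$. So \eqref{eq:order} and the vdBK inequality give
\begin{equation}\label{eq:W}
\mu(W\ge m)=O(p^m)\qquad\text{for } m\le9.
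\end{equation}

On $\pw I\cap\{W\le|I|\}$, each member of $I$ meets exactly one crossing cluster, and so $[I]$ occurs. Hence $\mu\pw I-\mu[I]=O(p^{|I|+1})$. Combining this with \eqref{d:I} and \eqref{d:cov}, we get
\begin{align}
\mu[I]&=p^{|I|}\big(c^{|I|/2-1}+O(\eta)\big) &&\text{for even }|I|,\label{eq:values}\\
\Cov([I],[J])&=O(p^{|I|+|J|+1}) &&\text{for disjoint }I,J.\label{eq:indep}
\end{align}

\section{Simulating \boldmath\texorpdfstring{$n$}{n} stars: decision trees}\label{sec:block}

In a union of stars, the clusters of one configuration block a connection in an independent configuration when both use the same star. In a general hypergraph we will use this blocking relation to recover the stars. For a vertex set $K$, define
\[
u_J(K)=p^{-|J|}\big(\mu[J]-\mu([J]\off K)\big).
\]
This function is nonnegative and increasing in $K$, and it is $O(1)$ by \eqref{eq:order}.

The difficulty is that $\lr$ is not transitive on sets. To regain transitivity, we explore a set until one of its vertices is singled out, and we stop while a connection from that vertex is still unlikely.

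\begin{lemma}\label{lem:tree}
Let $A\in\cS$. Let $p_X\in(0,1]$, for $X\in\cS$, be numbers with $p_A=p$, and write $p_L=\prod_{X\in L}p_X$. Let $\nu$ be a hyperedge percolation with $\nu[L]=O(p_L)$ for all $|L|\ge2$. Then there is a decision tree that determines a set $R\subseteq K_A$, an event $T$ and, on $T$, a vertex $z\in A\cap R$, with the following properties.
\begin{enumerate}
\item[(a)] Every revealed bit belongs to a hyperedge meeting $R$.
\item[(b)] Outside $T$, no crossing cluster meets $A$. On $T$, every crossing cluster that does not contain $z$ is disjoint from $R$.
\item[(c)] $\nu(T)=O(\rho^4)$.
\item[(d)] On $T$, the conditional measure satisfies the bounds assumed for $\nu$, with $p_A$ replaced by $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex set $K$, put
\[
\Phi(K)=\sum_{\varnothing\ne L\subseteq\cS\setminus\{A\}}\frac{\one[K\text{ meets every member of }L]}{\rho\,p_L}.
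\]
Explore the clusters of the vertices of $A$ one after another, one bit at a time. After each bit, compute the conditional expectation of $\Phi$ of the whole cluster currently being explored. Stop as soon as this expectation is at least $1$. Let $T$ be the event that this happens, let $z$ be the starting vertex of the current cluster, and let $R$ be the set of all vertices found so far.

Property (a) is clear. A cluster that was completed without stopping has $\Phi<1$, and so it meets no member of $\cS$ other than $A$. This proves (b).

For every cluster meeting $A$, the value of $\Phi$ is at most $\sum_L\one_{[L\cup\{A\}]}/(\rho p_L)$. This sum has expectation $O(p/\rho)=O(\rho^4)$, which proves (c).

A new cluster lies off the completed ones. So when it is started, the conditional expectation of $\Phi$ is again $O(\rho^4)$, and is less than $1$. Revealing a $0$ cannot increase the expectation, and revealing a $1$ at most doubles it. Hence it is less than $2$ when the tree stops. On $T$, the event $[L]$ is either witnessed by the cluster of $z$ or occurs off $R$. Its conditional probability is therefore at most $2\rho\,p_{L\setminus\{A\}}+\nu[L]$. This proves (d).
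\end{proof}

Let $\cF_A$ be the information revealed by this tree when $\nu=\mu$ and all $p_X$ equal $p$. The next proposition says that blocking is almost symmetric, and that $\cF_A$ almost determines how much $K_A$ blocks.

\begin{proposition}\label{prop:key}
Let $A\in\cS$, let $J\subseteq\cS\setminus\{A\}$ with $|J|\ge2$, and let $A'\in J$. There is an $\cF_A$-measurable function $w_J=O(1)$ such that the following holds for every $I\subseteq\cS\setminus J$ with $A\in I$ and $|I|\ge2$. Put $m=|I|+|J|$.
\begin{enumerate}
\item[(i)] Let $\omega,\omega'$ be independent with law $\mu$. The probability that $\omega\in[I]$, $\omega'\in[J]$ and exactly one of the statements
\[
\omega'\in[J]\off K_A(\omega),\qquad \omega\in[I]\off K_{A'}(\omega')
\]
holds is $O(\rho p^m)$.
\item[(ii)] $\E\big[\one_{[I]}\,|u_J(K_A)-w_J|\big]=O(\rho p^{|I|})$.
\item[(iii)] For every $\cF_A$-measurable function $\varphi=O(1)$,
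\[
\E\big[\varphi\one_{[I\cup J]}\big]=p^{|J|}\,\E\big[\varphi\, w_J\one_{[I]}\big]+O(\rho p^m).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tree} to $\mu$ and $A$, obtaining $R$, $T$ and $z$. On $T$, apply it again to the conditional measure and the set $A'$, obtaining $R'$, $T'\subseteq T$ and $z'$. Outside $T$, put $R'=\varnothing$. Let $\cF$ be the information revealed by both trees. Define
\[
\cA=\{A\lr A'\},\qquad \cB=\big[(I\cup J)\setminus\{A,A'\}\big],\qquad \cZ=\{z\lr z'\},\qquad
\cG=T'\cap\{\mu_\cF(\cZ)\ge\rho^3\}.
\]
The event $\cG$ does not depend on $I$. In a union of stars it corresponds to $z$ and $z'$ lying in the same star. Below we use $p=\rho^5$ repeatedly.

By Lemma~\ref{lem:tree}, we have $[I]\cap[J]\subseteq T'$ and $\mu(T')=O(\rho^8)$. On $T'$ we also have
\begin{equation}\label{eq:condbounds}
\mu_\cF[I]=O(\rho p^{|I|-1}),\qquad \mu_\cF[J]=O(\rho p^{|J|-1}),\qquad \mu_\cF(\cB)=O(p^{m-2}).
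\end{equation}
For any increasing event $E$, properties (a) and (c) give
\begin{equation}\label{eq:off}
\mu(T,\ E\off R)+\mu(T',\ E\off R')=O(\rho^4)\,\mu(E),
\end{equation}
where the second term is estimated conditionally on $\cF_A$. On $T'\cap\cA\setminus\cZ$, a cluster witnessing $\cA$ misses $z$ or $z'$. So (b) and \eqref{eq:off} give
\begin{equation}\label{eq:AZ}
\mu(T'\cap\cA\setminus\cZ)=O(\rho^4p^2).
\end{equation}

\medskip
\noindent\textbf{Step 1: $\cG$ decides whether the two connections merge.} We claim that
\begin{equation}\label{eq:merge}
\mu\Big([I\cup J]\;\triangle\;\big(\cG\cap[I]\cap[J]\big)\Big)=O(\rho p^m).
\end{equation}
The event $[I\cup J]$ is contained in $T'\cap\cA\cap\cB$ and in $[I]\cap[J]$. By \eqref{eq:cov}, \eqref{eq:indep}, \eqref{eq:condbounds} and \eqref{eq:AZ},
\begin{align*}
\mu([I\cup J]\setminus\cG)&\le\Cov(\cA,\cB)+\E\big[\one_{T'\setminus\cG}\,\mu_\cF(\cA)\mu_\cF(\cB)\big]\\
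&=O(p^{m+1})+O(p^{m-2})\big(\rho^3\rho^8+\rho^4p^2\big)=O(\rho p^m).
\end{align*}

Conversely, consider a configuration in $\cG\cap[I]\cap[J]\setminus[I\cup J]$. By \eqref{eq:W} we may assume that $W\le m$. Then there are exactly two crossing clusters, one meeting precisely the members of $I$ and one meeting precisely the members of $J$. In particular $\cB$ fails. If the first cluster misses $z$, then $[I]\cap[J]$ occurs off $R$. If the second misses $z'$, then $[I]\cap[J]$ occurs off $R'$. By \eqref{eq:off} and \eqref{eq:W}, these two cases have probability $O(\rho^4p^m)$.

In the remaining case $\cC\setminus\cB$ occurs, where $\cC$ is the event that the cluster of $z$ meets every member of $I$ and the cluster of $z'$ meets every member of $J$. Since $z$ and $z'$ are single vertices, $\cZ\cap\cC\subseteq\cB$. Given $\cF$, the events $\cZ$ and $\cB\cup\cC$ are increasing, so the Harris inequality gives
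\[
\mu_\cF(\cZ\cap\cB)\ge\mu_\cF(\cZ)\big(\mu_\cF(\cB)+\mu_\cF(\cC\setminus\cB)\big).
\]
As $\cZ\subseteq\cA$, it follows that on $\cG$
\[
\rho^3\mu_\cF(\cC\setminus\cB)\le\Cov(\cA,\cB\mid\cF)+\mu_\cF(\cA\setminus\cZ)\,\mu_\cF(\cB).
\]
The integral of the right-hand side over $\cG$ is $O(\rho^4p^m)$, by the same four estimates as before. Hence $\mu(\cG\cap\cC\setminus\cB)=O(\rho p^m)$, and \eqref{eq:merge} is proved.

\medskip
\noindent\textbf{Step 2: passing to independent configurations.} Let $\omega,\omega'$ be independent with law $\mu$. Let the first tree read its bits from $\omega$, and the second from $\omega'$. Let $\xi$ be $\omega$ with the bits read by the second tree copied from $\omega'$. Let $\xi'$ be $\omega'$ with the bits read by the first tree copied from $\omega$. Given $\cF$, the configurations $\xi$ and $\xi'$ are independent with law $\mu_\cF$. Put
\[
\Omega_0=\{\omega\in[I],\ \omega'\in[J]\},\qquad
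\Omega_1=\{\xi\in[I]\setminus\cA,\ \xi'\in[J]\setminus\cA\}.
\]
If $\xi\notin\cA$, then $K_A(\xi)$ is disjoint from $R'$. So the open hyperedges of $\xi$ inside $K_A(\xi)$ are open in $\omega$. The same reasoning applies to $\xi'$ and $\omega'$. Thus $\Omega_1\subseteq\Omega_0$, and on $\Omega_1$
\begin{equation}\label{eq:incl}
R\subseteq K_A(\xi)\subseteq K_A(\omega),\qquad R'\subseteq K_{A'}(\xi')\subseteq K_{A'}(\omega').
\end{equation}

Since $\Pb(\Omega_1\mid\cF)=\mu_\cF([I]\setminus\cA)\,\mu_\cF([J]\setminus\cA)$, we have
\begin{align*}
0&\le\mu_\cF([I]\cap[J])-\Pb(\Omega_1\mid\cF)\\
&\le\Cov([I],[J]\mid\cF)+\mu_\cF([I]\cap\cA)\,\mu_\cF[J]+\mu_\cF[I]\,\mu_\cF([J]\cap\cA).
\end{align*}
The last line vanishes outside $T'$. On $[I]\cap\cA$ we have $W>|I|$, and on $[J]\cap\cA$ we have $W>|J|$. So by \eqref{eq:cov}, \eqref{eq:W}, \eqref{eq:indep} and \eqref{eq:condbounds}, the last line has expectation $O(\rho p^m)$. The Harris inequality gives $\Pb(\Omega_0)\le\mu([I]\cap[J])$, and therefore
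\begin{equation}\label{eq:O01}
\Pb(\Omega_0\setminus\Omega_1)=O(\rho p^m).
\end{equation}
Together with \eqref{eq:merge}, these estimates show that for every $\cF$-measurable $\varphi=O(1)$,
\begin{equation}\label{eq:phi}
\E\big[\varphi\one_{[I\cup J]}\big]=\E\big[\varphi\one_{\cG\cap\Omega_0}\big]+O(\rho p^m).
\end{equation}

\medskip
\noindent\textbf{Step 3: $\cG$ decides blocking in both directions.} Let $D$ be the part of $\Omega_0$ on which the first statement in (i) fails, and let $D'$ be the part on which the second fails.

The configurations $\omega'$ and $\xi'$ differ only on hyperedges meeting $R$. So by \eqref{eq:incl}, on $\Omega_1\setminus D$ we have $\xi'\in[J]\off K_A(\xi)$. Pasting $\xi$ into $\xi'$ at $A$ then gives a configuration in $[I]\cap[J]\setminus\cA$, which is not in $[I\cup J]$. Given $\cF$, the pasted configuration has law $\mu_\cF$. So \eqref{eq:merge} and \eqref{eq:O01} give
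\[
\Pb(\cG\cap\Omega_0\setminus D)=O(\rho p^m).
\]
On the other hand, $[J]\setminus\cA$ implies $[J]\off K_A$. By pasting, the Harris inequality and \eqref{eq:W},
\[
\Pb(D)=\mu[I]\,\mu[J]-\mu([I],\ [J]\off K_A)\le\mu([I]\cap[J]\cap\cA)\le\mu[I\cup J]+O(p^{m+1}).
\]
By \eqref{eq:phi}, the right-hand side is $\Pb(\cG\cap\Omega_0)+O(\rho p^m)$. Consequently
\begin{equation}\label{eq:DG}
\Pb\big(D\;\triangle\;(\cG\cap\Omega_0)\big)=O(\rho p^m).
\end{equation}
The same argument, with $\xi'$ pasted into $\xi$ at $A'$, proves \eqref{eq:DG} for $D'$. This gives (i).

Finally, define
\[
w_J=p^{-|J|}\,\Pb(\cG,\ \omega'\in[J]\mid\omega).
\]
This function is $\cF_A$-measurable, is $O(1)$, and does not depend on $I$. We have
\[
\Pb(\cG\cap\Omega_0\mid\omega)=p^{|J|}\one_{[I]}w_J,\qquad \Pb(D\mid\omega)=p^{|J|}\one_{[I]}u_J(K_A).
\]
So (ii) follows from \eqref{eq:DG}, and (iii) follows from \eqref{eq:phi}.
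\end{proof}

\section{Simulating \boldmath\texorpdfstring{$n$}{n} stars: counting the stars}\label{sec:count}

Let $\omega_1,\omega_2,\omega_3$ be independent, where $\omega_i$ has law $\mu(\,\cdot\mid E_i)$. Write $K_i=K_{A_i}(\omega_i)$, and let
\[
D_{ij}=\{\omega_j\notin E_j\off K_i\}
\]
be the event that $\omega_i$ blocks $\omega_j$. Proposition~\ref{prop:key}(i) gives
\begin{equation}\label{eq:sym}
\Pb(D_{ij}\,\triangle\,D_{ji})=O(\eta).
\end{equation}
We now show that blocking is close to an equivalence relation whose classes have measure $c$. Put $\zeta=\eta^{1/4}/c$. Since $c\le2$, we have $\eta=O(\zeta)$.

\begin{lemma}\label{lem:degree}
$\E\,\big|\Pb(D_{ij}\mid\omega_i)-c\big|=O(\zeta)$.
\end{lemma}

\begin{proof}
Let $A=A_i$, and let $\E_i$ denote expectation under $\mu(\,\cdot\mid E_i)$. Write $u_j$, $u_l$, $u_{jl}$ for $u_J(K_A)$ with $J=U_j$, $U_l$, $U_j\cup U_l$, and define $w_j$, $w_l$, $w_{jl}$ in the same way.

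Proposition~\ref{prop:key}(iii) and \eqref{eq:values} give $\E_i w_j=c+O(\eta)$. Next we apply (iii) to $[\cS]$ in two ways, removing $U_j\cup U_l$ at once, or removing $U_j$ and then $U_l$. For every $\cF_A$-measurable $\varphi$ with $|\varphi|\le1$, this gives
\[
\E_i[\varphi\, w_{jl}]+O(\eta)=p^{-6}\,\E\big[\varphi\one_{[\cS]}\big]=p^{-4}\,\E\big[\varphi\, w_j\one_{[U_i\cup U_l]}\big]+O(\eta)=\E_i[\varphi\, w_jw_l]+O(\eta).
\]
Take $\varphi=1$, and then take $\varphi$ to be the sign of $w_{jl}-w_jw_l$. Using (ii) and \eqref{eq:values}, we obtain
\begin{equation}\label{eq:moments}
\E_i u_j=c+O(\eta),\qquad \E_i[u_ju_l]=c^2+O(\eta),\qquad \E_i|u_{jl}-u_ju_l|=O(\eta).
\end{equation}

Now we bound a third moment. The function $F=\one_{E_i}u_{jl}$ is increasing, and it is determined by the hyperedges meeting $K_A$. If $E_j$ occurs, then either it occurs off $K_A$ or $[U_j\cup\{A\}]$ occurs. So the Harris inequality gives
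\[
\mu(E_j)\,\E F\le\E\big[F\one_{E_j}\big]\le\E\big[F\,(\mu(E_j)-p^2u_j)\big]+\E\big[F\one_{[U_j\cup\{A\}]}\big].
\]
On $E_i\cap[U_j\cup\{A\}]\setminus[U_i\cup U_j]$ we have $W\ge5$. Therefore
\begin{equation}\label{eq:harris}
p^2\,\E[Fu_j]\le\E\big[u_{jl}\one_{[U_i\cup U_j]}\big]+O(p^5).
\end{equation}
By the definition of $u_{jl}$,
\begin{equation}\label{eq:deficit}
p^4\,\E\big[u_{jl}\one_{[U_i\cup U_j]}\big]=\mu[U_i\cup U_j]\,\mu[U_j\cup U_l]-\mu\big([U_i\cup U_j],\ [U_j\cup U_l]\off K_A\big).
\end{equation}

On $V_{ijl}$, each of $A_j$ and $B_j$ meets at least two crossing clusters, and each of the other four sets meets at least one. If also $W\le8$, these numbers are exact. Then the crossing cluster meeting $A_i$ witnesses $[U_i\cup U_j]$, and the one meeting $A_l$ witnesses $[U_j\cup U_l]\off K_A$. So the last probability in \eqref{eq:deficit} is at least $\mu(V_{ijl})-O(p^9)$. By \eqref{d:V} and \eqref{eq:values}, the right-hand side of \eqref{eq:deficit} is at most $p^8(c^3+O(\eta))$. Now \eqref{eq:harris} and \eqref{eq:moments} give $\E_i[u_j^2u_l]\le c^3+O(\eta)$, and hence
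\[
\E_i\big[u_l(u_j-c)^2\big]\le c^3-2c\cdot c^2+c^2\cdot c+O(\eta)=O(\eta).
\]
The same holds with $j$ and $l$ exchanged.

Since $c\le u_l+|u_l-c|$ and all these functions are bounded,
\[
c\,u_j|u_j-c|=O\big(u_l|u_j-c|+u_j|u_l-c|\big).
\]
By the Cauchy--Schwarz inequality, the right-hand side has expectation $O(\eta^{1/2})$. So
\[
\E_i(u_j-c)^2=\E_i[u_j(u_j-c)]-c\,\E_i[u_j-c]=O(\eta^{1/2}/c),
\]
and $\E_i|u_j-c|=O(\zeta)$. It remains to note that $\Pb(D_{ij}\mid\omega_i)=p^2u_j/\mu(E_j)=u_j+O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:trans}
$\Pb(D_{li}\cap D_{lj}\setminus D_{ij})=O(\zeta)$.
\end{lemma}

\begin{proof}
We write the proof for $(i,j,l)=(1,2,3)$. Let
\[
X=\overline{D_{12}}\cap\overline{D_{31}},\qquad Y=\{\omega_2\in E_2\off K_1\cup K_3\}.
\]
Both events lie in $\overline{D_{12}}$, and the event in the lemma lies in $\overline{D_{12}}\setminus(X\cup Y)$. Lemma~\ref{lem:degree} gives
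\[
\Pb(\overline{D_{12}})=1-c+O(\zeta),\qquad \Pb(X)=(1-c)^2+O(\zeta).
\]

Let $\xi$ have law $\mu$ and be independent of $\omega_3$. Pasting at $A_1$ and at $A_2$, respectively, gives
\begin{align*}
\mu(E_1)\mu(E_2)\,\Pb(Y)&=\Pb\big(\xi\in E_1,\ \xi\in E_2\off K_{A_1}(\xi)\cup K_3\big),\\
\mu(E_1)\mu(E_2)\,\Pb(\overline{D_{32}}\cap\overline{D_{21}})&=\Pb\big(\xi\in E_2\off K_3,\ \xi\in E_1\off K_{A_2}(\xi)\big).
\end{align*}
The second event on the right implies the first, unless $A_1\lr A_2$ in $\xi$. In that case $A_1$ meets two crossing clusters, and $W(\xi)\ge5$. So by \eqref{eq:W} and Lemma~\ref{lem:degree},
\[
\Pb(Y)\ge(1-c)^2-O(\zeta).
\]

Finally, paste $\omega_1$ into $\omega_2$ at $A_1$, and then paste $\omega_3$ into the result at $A_3$. Call the outcome $\chi$. Without the conditioning on $E_1,E_2,E_3$, it would have law $\mu$. We have $K_{A_3}(\chi)=K_3$ and $K_{A_1}(\chi)\subseteq K_1\cup K_3$. On $X\cap Y$, the configuration $\chi$ satisfies $E_3$, $E_1\off K_3$ and $E_2\off K_1\cup K_3$. So three distinct clusters of $\chi$ witness $E_1$, $E_2$ and $E_3$, and either $\chi\in N$ or $W(\chi)\ge7$. By \eqref{d:N},
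\[
\Pb(X\cap Y)\le\frac{\mu(N)+O(p^7)}{\mu(E_1)\mu(E_2)\mu(E_3)}=(1-c)(1-2c)+O(\eta).
\]
The lemma follows by inclusion--exclusion, since $(1-c)-2(1-c)^2+(1-c)(1-2c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $M_{ij}\colon L^2(\omega_j)\to L^2(\omega_i)$ be the integral operator with kernel $\one_{D_{ij}}$. Its Hilbert--Schmidt norm is at most $1$. Write $\approx$ for equality up to $O(\zeta^{1/2})$ in this norm. By \eqref{eq:sym}, we have $M_{ji}\approx M_{ij}^*$. We claim that
\begin{equation}\label{eq:mult}
M_{ij}M_{jl}\approx c\,M_{il}.
\end{equation}

The left-hand side has kernel $g=\Pb(D_{ij}\cap D_{jl}\mid\omega_i,\omega_l)$. Since $g\le\Pb(D_{ij}\mid\omega_i)$, Lemma~\ref{lem:degree} gives $\E(g-c)^+=O(\zeta)$. By \eqref{eq:sym} and Lemma~\ref{lem:trans}, the integral of $g$ over $\overline{D_{il}}$ is $O(\zeta)$. So the positive part of $g-c\one_{D_{il}}$ has expectation $O(\zeta)$. By Lemma~\ref{lem:degree}, both $g$ and $c\one_{D_{il}}$ have expectation $c^2+O(\zeta)$. Hence $\E|g-c\one_{D_{il}}|=O(\zeta)$. The kernels are bounded, and \eqref{eq:mult} follows.

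Put $M=M_{12}$. Using \eqref{eq:mult} four times,
\[
c\,MM^*M\approx M_{12}M_{21}M_{13}M_{32}\approx c\,M_{12}M_{23}M_{32}\approx c^2M_{13}M_{32}\approx c^3M.
\]
Let $\lambda_r\ge0$ be the eigenvalues of $M^*M$. The last display says that $\sum_r\lambda_r(\lambda_r-c^2)^2=O(\zeta/c^2)$. Also $\sum_r\lambda_r=\Pb(D_{12})\le1$. By the Cauchy--Schwarz inequality,
\[
\sum_r\min\big(\lambda_r,|\lambda_r-c^2|\big)\le\frac{2}{c^2}\sum_r\lambda_r|\lambda_r-c^2|=O(\zeta^{1/2}c^{-3}).
\]
Let $n$ be the number of eigenvalues greater than $c^2/2$. Since $\sum_r\lambda_r=c+O(\zeta)$, we get
\[
|1/c-n|=O\big(\zeta c^{-2}+\zeta^{1/2}c^{-5}\big)=O(\delta^{1/80}c^{-6}).
\]
If $n=0$ we may replace it by $1$, because $1/c\ge1/2$.
\end{proof}

\section{From Diophantine equations to inequalities}\label{sec:hilbert}

A \emph{forest model} is a bond percolation on a forest, with all parameters equal to $1/2$, in which the distinguished sets consist of leaves. Replacing every edge in Lemma~\ref{lem:stars} by a path of length $t$ gives a forest model with $q=2^{-t}$. Site percolation simulates bond percolation \cite[Theorem~1.5]{GZ}. So in each of our four models, the set of crossing laws contains those of the forest models and is contained in the set of crossing laws of hyperedge percolations. This is all we use about the models.

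\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $\mathcal X$ be the set of crossing laws of six sets, or its closure. Let $Z$ be the set of $t>0$ such that for every $\delta>0$, some $x\in\mathcal X$ has $\varepsilon>0$, $|c-t|<\delta$ and all defects less than $\delta$ in absolute value. These conditions are open, so passing to the closure does not change $Z$. By Lemma~\ref{lem:stars} and Theorem~\ref{thm:rigid}, we have $Z=\{1,\frac12,\frac13,\dots\}$. If $\mathcal X$ were semialgebraic, then by the Tarski--Seidenberg theorem \cite{BCR}, the set $Z$ would be a finite union of points and intervals.
\end{proof}

\begin{proposition}\label{prop:poly}
Given $f\in\mathbb Z[y_1,\dots,y_m]$ of degree at most $d$, where $d\ge1$, one can compute an integer polynomial $P$ in the crossing law of $6m$ sets with the following properties.
\begin{enumerate}
\item[(a)] The degree of $P$ is bounded in terms of $m$ and $d$.
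\item[(b)] If $f$ has no zero in positive integers, then $P\ge0$ for all hyperedge percolations.
\item[(c)] If $f$ has such a zero, then $P<0$ for some forest model.
\end{enumerate}
\end{proposition}

\begin{proof}
Split the sets into $m$ families of six. Let $\varepsilon_r$ and $c_r$ be the parameters of the $r$-th family, and let $\Delta$ be the sum of the squares of all defects of all families. Let $\|f\|$ be the sum of the absolute values of the coefficients of $f$. Put
\[
s=\|f\|+2^{d+2}dC+\sum_{r=1}^m\frac1{c_r},\qquad
\Psi=4f(1/c_1,\dots,1/c_m)^2+s^{160(d+8)}\Delta-1 .
\]
This is a rational function of the crossing law. Its denominator divides a power of the polynomial $h=\prod_r\varepsilon_r\cdot(c_r\varepsilon_r^2)$, and the exponent depends only on $m$ and $d$. Let $P$ be $\Psi$ multiplied by a strictly higher power of $h$. Then $P$ is an integer polynomial satisfying (a). It vanishes when $h=0$ and has the sign of $\Psi$ otherwise.

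Suppose that $P<0$ for some hyperedge percolation. Then $|f(1/c_1,\dots,1/c_m)|<1/2$, and all defects are at most $\delta=s^{-80(d+8)}$ in absolute value. Theorem~\ref{thm:rigid} gives positive integers $n_r$ with $|1/c_r-n_r|\le Cs^{-d-2}$. All these numbers lie in $[0,2s]$, so
\[
\big|f(n_1,\dots,n_m)-f(1/c_1,\dots,1/c_m)\big|\le\|f\|\,d\,(2s)^d\,Cs^{-d-2}\le\frac{2^ddC}{s}<\frac12 .
\]
Thus the integer $f(n_1,\dots,n_m)$ is $0$. This proves (b).

Conversely, suppose that $f(n_1,\dots,n_m)=0$. Give the $r$-th family its own $n_r$ stars, with $q=2^{-t}$. By Lemma~\ref{lem:stars}, we have $\Psi\to-1$ as $t\to\infty$. This proves (c).
\end{proof}

It remains to lower the degree to two.

\begin{lemma}\label{lem:quad}
Given an integer polynomial $P$ of degree at most $d$ in the crossing law of $k$ sets, one can compute an integer quadratic form $Q$ in the crossing law of $dk$ sets with the following properties. If $P\ge0$ for all hyperedge percolations, then the same is true of $Q$. If $P<0$ for some forest model, then the same is true of $Q$.
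\end{lemma}

\begin{proof}
Using $\sum_\Gamma x_\Gamma=1$, make $P$ homogeneous of degree $d$. Let $\widetilde P$ be the symmetric $d$-linear form with $\widetilde P(x,\dots,x)=P(x)$. Split the $dk$ sets into $d$ groups of $k$. Let $\Gamma_r$ be the crossing graph of the $r$-th group, and let $x_r$ be its law. Let $\kappa$ be the probability that two sets from different groups are connected. Writing $e_\Gamma$ for the point mass at $\Gamma$, put
\[
Q=\E\,\widetilde P(e_{\Gamma_1},\dots,e_{\Gamma_d})+\Lambda\kappa+\Lambda\sum_{r<r'}\|x_r-x_{r'}\|_2^2 ,
\]
where $\Lambda$ is a large integer. This has degree at most two in the crossing law of the $dk$ sets. Homogenizing and clearing denominators turns it into an integer quadratic form of the same sign. On a disjoint union of $d$ copies of a model with crossing law $x$, it equals $P(x)$. This proves the second property.

For the first property, we show that the groups are almost independent when $\kappa$ is small. Let $A$ be the union of the sets in the $r$-th group. Take independent configurations $\omega,\omega'$, and paste $\omega$ into $\omega'$ at $A$ to get $\xi$. Then $\Gamma_r(\xi)=\Gamma_r(\omega)$. Let $E$ be the event that two given sets from later groups are connected. The events $\{\xi\in E\}$ and $\{\omega'\in E\}$ have the same probability. Both contain $\{\omega'\in E\off K_A(\omega)\}$, and the first differs from it with probability at most $\kappa$. So they differ from each other with probability at most $2\kappa$.

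Summing over the pairs of sets and over $r$, we see that the law of $(\Gamma_1,\dots,\Gamma_d)$ is within $d(dk)^2\kappa$ of $x_1\otimes\dots\otimes x_d$ in total variation. Hence
\[
\E\,\widetilde P(e_{\Gamma_1},\dots,e_{\Gamma_d})\ge\widetilde P(x_1,\dots,x_d)-O_P(\kappa).
\]
Now expand $\widetilde P(x_1,\dots,x_d)$ and $\frac1d\sum_rP(x_r)$ around the mean $\bar x$ of the $x_r$. In both expansions the constant term is $P(\bar x)$, and the linear terms cancel. So the two quantities differ by $O_P\big(\sum_{r<r'}\|x_r-x_{r'}\|_2^2\big)$. Both implied constants are computable from $P$, $d$ and $k$. If $\Lambda$ exceeds them, then $Q\ge\frac1d\sum_rP(x_r)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{M}, there is an integer polynomial $f(a,y_1,\dots,y_m)$ such that no algorithm decides, given $a\in\mathbb N$, whether $f(a,\cdot)$ has a zero in positive integers. Apply Proposition~\ref{prop:poly} and Lemma~\ref{lem:quad} to $f(a,\cdot)$. We obtain a computable sequence of quadratic forms $Q_a$ in the crossing law of $k$ sets, where $k$ does not depend on $a$. If $f(a,\cdot)$ has no such zero, then $Q_a\ge0$ is valid for all four models. Otherwise it fails in all four.
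\end{proof}

\begin{corollary}\label{cor:proofs}
For $k$ as in Theorem~\ref{thm:main}, the set of integer quadratic inequalities that are valid for bond percolation is not recursively enumerable. Moreover, no computable function of $Q$ bounds the number of vertices in the smallest counterexample to every false inequality $Q\ge0$.
\end{corollary}

\begin{proof}
By continuity, a false inequality has a counterexample with rational parameters. So the false inequalities are recursively enumerable, and by Theorem~\ref{thm:main} the valid ones are not. For graphs with a bounded number of vertices, validity is decidable by Tarski's theorem. So a computable bound would also contradict Theorem~\ref{thm:main}.
\end{proof}

The last corollary concerns the events mentioned in \cite[Remark~1.4]{GZ}.

\begin{corollary}\label{cor:vertices}
For bond percolation with marked vertices $a_1,\dots,a_k$, join $i$ and $j$ when some open path from $a_i$ to $a_j$ avoids the other marked vertices. For $k$ as in Theorem~\ref{thm:main}, the validity of quadratic inequalities in the law of this random graph is undecidable.
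\end{corollary}

\begin{proof}
Split every non-isolated $a_i$ into leaves, one for each incident edge. This shows that each such law is a crossing law. Conversely, in a forest model we can glue each distinguished set into one vertex, so the crossing law of a forest model is a law of this kind. Thus the forms $Q_a$ work without change.
\end{proof}

\section{Further questions}\label{sec:further}

The event $V_{ijl}$ asks one set to meet two different clusters, so it is empty when the sets are single vertices. This leaves open the setting of the three-point inequalities in \cite{GZ}.

\begin{question}
Is the validity of polynomial inequalities in the law of the partition of $k$ vertices into clusters decidable? Is the answer the same for bond and site percolation?
\end{question}

We have not tried to reduce the number of sets in either main theorem.

\begin{question}
What is the least $k$ for which the closure of the set of crossing laws is not semialgebraic?
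\end{question}

For two sets this closure is an interval, so the answer lies between $3$ and $6$.

Finally, our counterexamples violate the inequalities by very small amounts. So Theorem~\ref{thm:main} does not rule out approximate optimization.

\begin{question}
Given a polynomial $P$ and a rational $\delta>0$, can one compute the infimum of $P$ over all crossing laws to within $\delta$?
\end{question}

\end{document}
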